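# The range of entanglement harvesting with finitely many delta couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, how far apart two detectors can be and still harvest entanglement from a coherent state of a massless scalar field, when each couples to it at $N$ instants within a region of size $R$. We show that i) the detectors end in an exactly separable state at every distance $L\ge CNR$, whatever their spatial profiles, coupling strengths and internal dynamics, ii) suitably smeared Unruh-DeWitt qubits do harvest entanglement out to $L=cNR$, and iii) for a fixed profile the range is set by the decay of its form factor. For hard spheres it is of order $R\log N$, so the number of couplings needed is exponential in the distance.

## I. Introduction

The vacuum of a quantum field is entangled across spacelike separations [1]. Valentini [2] and Reznik [3] showed that localized detectors can acquire some of this entanglement, a process now called *entanglement harvesting*. Reznik, Retzker and Silman [4] found that superoscillating switching functions make it possible at any distance.

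Very simple switchings fail. Simidzija and Martín-Martínez [5] proved non-perturbatively that two detectors, each with one delta coupling (one *kick*), harvest nothing from any coherent state. This extended a perturbative result of [6]. Simidzija, Jonsson and Martín-Martínez [7] then traced the failure to an entanglement-breaking channel. They generalized it to all field states and concluded that spacelike harvesting needs at least two kicks per detector. They also suggested that a larger class of interactions should be unable to extract entanglement.

Their argument stops once the kicks of each detector fail to commute. Longer trains of kicks can be solved exactly [8] and approximate continuous switchings [9]. Recent work optimizes the temporal profile [10] or the field modes being probed [11]. To our knowledge, no separability theorem is known for general trains. The closest indications come from finite families of modes. A critical distance exists for one effective mode per region [12], and related behaviour is found for other finite families [13]. On lattices, numerical work shows that two regions become separable outside an "entanglement sphere" that grows with the resolution [14, 15].

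In this paper we will extend the no-go theorem of [5] to any number of kicks and show that the extension is sharp. For $N\ge2$ the obstruction is a finite range, and this range grows linearly with $N$. The bound is uniform over profiles, kick times, coupling strengths and coherent amplitudes. We will also find the much shorter range of a detector whose profile is fixed in advance.

After describing the model in Sec. II, we show in Sec. III that $N$ kicks cannot suppress a detector's local noise too strongly. In Sec. IV we deduce the no-go theorem. In Sec. V we construct protocols that match it and treat fixed profiles. We conclude in Sec. VI, and technical proofs are in the Appendices. We set $\hbar=c=1$. From now on $C$ and $c$ denote positive constants that may change from line to line. They depend only on the dimension unless we say otherwise.

## II. Setup

### A. Coherent states of a scalar field

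We consider a massless field in $(n+1)$-dimensional flat spacetime, with $n\ge2$:

$$
\hat\phi(\mathbf x,t)=\int\frac{d^nk}{\sqrt{2(2\pi)^n|\mathbf k|}}\left[\hat a_{\mathbf k}^\dagger e^{i(|\mathbf k|t-\mathbf k\cdot\mathbf x)}+\text{H.c.}\right]. \tag{1}
$$

A coherent state is a displaced vacuum $\hat D_\alpha|0\rangle$, with square-integrable amplitude $\alpha(\mathbf k)$. We need only the fact that conjugation by $\hat D_\alpha$ adds a real number to each Hermitian smeared field. Brackets $\langle\cdot\rangle$ denote vacuum expectations.

### B. Detectors-field evolution

Detector $\nu\in\{A,B\}$ is a finite-dimensional system at rest at $\mathbf x_\nu$, with $\mathbf x_B-\mathbf x_A=L\,\mathbf e_1$. Its *profile* $F_\nu$ is a nonzero, real, square-integrable function that vanishes for $|\mathbf x|>R$. The detector couples to

$$
\hat\phi_\nu(t)=\int d^nx\,F_\nu(\mathbf x-\mathbf x_\nu)\,\hat\phi(\mathbf x,t) \tag{2}
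$$

at no more than $N$ distinct times $t_{\nu1}<t_{\nu2}<\cdots$ in $[-R,R]$. In the interaction picture these kicks generate

$$
\hat U_\nu=\cdots\,e^{-i\hat\mu_{\nu2}\otimes\hat\phi_\nu(t_{\nu2})}\,e^{-i\hat\mu_{\nu1}\otimes\hat\phi_\nu(t_{\nu1})}. \tag{3}
$$

The $\hat\mu_{\nu j}$ are arbitrary Hermitian operators on the detector. This allows any coupling strengths and, up to a final local unitary, any free or controlled evolution between kicks. The Unruh-DeWitt (UDW) qubit with gap $\Omega$ and switching function $\sum_j\eta_j\delta(t-t_j)$ is the special case

$$
\hat\mu_j=\lambda\eta_j\left(e^{i\Omega t_j}|e\rangle\langle g|+\text{H.c.}\right). \tag{4}
$$

We assume $L>4R$. The interaction regions are then spacelike separated, and the evolution is $\hat U_A\hat U_B$. The detectors start in a separable state, uncorrelated with the field, and $\hat\rho_{AB}$ is their final state. In derivations we set $R=1$.

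## III. Single detector interacting with the field

Fix one detector and drop its label. Let $V$ be the real span of the operators $\hat\phi(t_j)$. To each complex combination of them we attach an exponential sum:

$$
\hat O=\sum_jc_j\hat\phi(t_j),\qquad p(z)=\sum_jc_je^{izt_j}. \tag{5}
$$

Write $\tilde F(\mathbf k)=\int d^nx\,F(\mathbf x)e^{-i\mathbf k\cdot\mathbf x}$. Let $\Phi(z)$ be the function $\theta\mapsto\tilde F(z\theta)$ on the unit sphere $S^{n-1}$, and let $\|\cdot\|$ be the $L^2$ norm for the measure $d\theta/(2(2\pi)^n)$. We define the *form factor* $w$ and an entire vector-valued function $G$ by

$$
w(\omega)=\omega^{n-2}\|\Phi(\omega)\|^2,\qquad G(z)=p(z)\Phi(z). \tag{6}
$$

By (1), the vacuum noise of $\hat O$ is

$$
\Delta(\hat O)^2:=\langle\hat O^\dagger\hat O\rangle=\int_0^\infty|p|^2w\,d\omega=\int_0^\infty\omega^{n-2}\|G(\omega)\|^2d\omega. \tag{7}
$$

This is finite. It vanishes only if all $c_j=0$, because $w$ is analytic and not identically zero.

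The noise involves only positive frequencies. Correlations with a distant detector will involve complex frequencies, so we want to bound $G$ on the whole plane in terms of $\Delta(\hat O)$. Normalize $\Delta(\hat O)=1$ and put $u=\log^+\|G\|$, where $\log^+=\max(\log,0)$. The function $u$ is continuous and subharmonic.

*Positive frequencies.* Since $\log^+y\le y^2$, we have $u(\omega)\le\omega^{n-2}\|G(\omega)\|^2+\frac{n-2}{2}\log^+(1/\omega)$. Hence $\int_0^\infty u\,d\omega\le n/2$.

*Negative frequencies.* The reflection $\theta\to-\theta$ gives $\|\Phi(-\omega)\|=\|\Phi(\omega)\|$. Therefore

$$
u(-\omega)\le u(\omega)+g(\omega),\qquad g(\omega):=\log^+\left|\frac{p(-\omega)}{p(\omega)}\right|.
$$

The profile has dropped out of $g$. To bound $g$ we use the Turán–Nazarov inequality [16]. It states that there is an absolute constant $a_0\geq1$ such that

$$
\sup_I|p|\le\left(\frac{a_0|I|}{|E|}\right)^{N-1}\sup_E|p| \tag{8}
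$$

for every sum (5) with at most $N$ terms and real $t_j$, every interval $I$, and every $E\subset I$ of positive measure.

Take $I=[-X,X]$ and $N\ge2$. By (8), the subset of $[0,X]$ on which $|p|\le e^{-s}\sup_I|p|$ has measure at most $2a_0Xe^{-s/(N-1)}$. Integrating over $s>0$ gives

$$
\int_0^Xg\,d\omega\le2a_0(N-1)X\qquad\text{for every }X>0. \tag{9}
$$

This also holds for $N=1$, when $g=0$.

*Complex frequencies.* Let $P_\rho(x)=\rho/[\pi(\rho^2+x^2)]$ be the Poisson kernel. For $\rho\ge1$ it is at most $1/\pi$, and it decreases with $|x|$. The two estimates above therefore give

$$
J(\rho):=\int_{\mathbb R}P_\rho\,u\,dx\le n+a_0N.
$$

The functions $e^{\pm2iz}G(z)$ are bounded in the upper and lower half-planes respectively, so

$$
u(x+iy)\le2|y|+(P_{|y|}*u)(x). \tag{10}
$$

Given $z$, set $\rho=1+|z|$ and average (10) over the disc of radius $\rho$ centred at $z$. This disc lies in the square $|x|,|y|\le2\rho$. There we have $1\le5\pi\rho P_\rho(x)$, and also $P_\rho*P_{|y|}=P_{\rho+|y|}\le3P_\rho$. Subharmonicity then gives $u(z)\le4\rho+60J(\rho)$.

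Undoing the normalization, we have proved that

$$
\|G(z)\|\le e^{K(S+|z|)}\,\Delta(\hat O)\qquad\text{for all }z\in\mathbb C\text{ and all }\hat O, \tag{11}
$$

with $S=N$ and a constant $K$ that depends only on $n$.

The factor $e^{KS}$ is too large near $z=0$. There, however, $G$ is tightly constrained by its values on the positive axis. The following lemma, proved in Appendix A, makes this precise.

**Lemma 1:** *If (11) holds with $S\ge1$, then*

$$
\|G(z)\|\le C\,S^{(n-1)/2}e^{CS|z|}\,\Delta(\hat O), \tag{12}
$$

*where $C$ depends only on $n$ and $K$.*

We arrive at the following result.

**Theorem 1:** *Consider a detector with an arbitrary profile and at most $N$ kicks, in units $R=1$. Then every operator (5) satisfies (12) with $S=N$ and a constant depending only on $n$.*

At $z=0$ this says that $\Delta(\hat O)^2\ge cN^{-(n-1)}\,|\sum_jc_j|^2\,|\int F|^2$. At fixed total charge, interference among $N$ kicks can thus lower the noise by at most a factor of order $N^{n-1}$.

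## IV. Two detectors interacting with the field

We now bound the correlations between the detectors. Suppose that both satisfy (11) with the same $S\ge1$ and $K$. In the following derivation, constants may depend on $K$.

For $|x_1|>|t|$, the Wightman function $W=\kappa_n(|\mathbf x|^2-t^2)^{-(n-1)/2}$, where $\kappa_n>0$, has the representation

$$
W(\mathbf x,t)=\int d\mu(q)\,e^{-|q||x_1|+q_0t+i\mathbf q_\perp\cdot\mathbf x_\perp},\qquad d\mu(q)=\frac{d^nq}{2(2\pi)^n|q|}, \tag{13}
$$

with $q=(q_0,\mathbf q_\perp)\in\mathbb R^n$. To see this, write the rotation-invariant Euclidean propagator as a mode integral with $x_1$ in the role of time. Then continue the Euclidean time to $it$.

Define $\mathcal G_\nu(\omega,\mathbf k)=p_\nu(\omega)\tilde F_\nu(\mathbf k)$ and $\mathbf k_q=(i|q|,-\mathbf q_\perp)$. Smearing (13) gives

$$
\langle\hat O_A\hat O_B\rangle=\int d\mu(q)\,e^{-|q|L}\,\mathcal G_A(-iq_0,\mathbf k_q)\,\mathcal G_B(iq_0,-\mathbf k_q). \tag{14}
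$$

All integrals converge absolutely because $L>4$. For $\langle\hat O_A\hat O_B^\dagger\rangle$, the last factor is replaced by its complex conjugate with $\mathbf q_\perp$ reversed.

The arguments in (14) lie on the complex light cone $\mathbf k\cdot\mathbf k=\omega^2$, and their Hermitian length satisfies $|\mathbf k_q|\le\sqrt2\,|q|$. The bound (12) concerns only real directions $\theta$. In Appendix B we extend it to the whole cone.

**Lemma 2:** *If $\|G(z)\|\le G_0e^{\ell|z|}$ for all $z\in\mathbb C$, then $|\mathcal G(\omega,\mathbf k)|\le CG_0e^{C\ell|\mathbf k|}$ whenever $\mathbf k\cdot\mathbf k=\omega^2$.*

We apply Lemmas 1 and 2 to (14) and use $\int d\mu\,e^{-|q|x}=\kappa_nx^{-(n-1)}$. For $L>CS$ this yields

$$
|\langle\hat O_A\hat O_B\rangle|,\ |\langle\hat O_A\hat O_B^\dagger\rangle|\le C\left(\frac{S}{L-CS}\right)^{n-1}\Delta(\hat O_A)\Delta(\hat O_B). \tag{15}
$$

At second order in the coupling, a comparison between correlations and noise decides whether harvesting occurs [3]. Here the comparison holds for *every* pair of operators (5), which lets us control all orders. The next lemma is an application of the Gaussian separability criterion of Werner and Wolf [17]. We prove it in Appendix C.

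**Lemma 3:** *Suppose that all $\hat O_A$ and $\hat O_B$ of the form (5) satisfy*

$$
|\langle\hat O_A\hat O_B\rangle|,\ |\langle\hat O_A\hat O_B^\dagger\rangle|\le\tfrac12\Delta(\hat O_A)\Delta(\hat O_B). \tag{16}
$$

*Then $\hat\rho_{AB}$ is separable for every coherent state and every choice of the $\hat\mu_{\nu j}$.*

By (15), condition (16) holds once $L/S$ is large enough. Hence

$$
\text{(11) for both detectors and }L\ge C(n,K)\,S\quad\Longrightarrow\quad\hat\rho_{AB}\text{ is separable}. \tag{17}
$$

Section III supplies (11) with $S=N$, so we come to our main result.

**Theorem 2:** *For each $n\ge2$ there is a constant $C_n$ with the following property. Consider two finite-dimensional detectors with arbitrary profiles supported within radius $R$. Let each be kicked at most $N$ times during $[-R,R]$, with arbitrary coupling operators. If*

$$
L\ge C_nNR,
$$

*then their final state is separable, for every coherent state of the field and every separable initial state of the detectors.*

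By convexity, the same holds for statistical mixtures of coherent states. The conclusion is exact separability, so it also excludes bound entanglement between higher-dimensional detectors.

For $N=1$ the theorems of [5, 7] need no condition on the distance. We now show that for large $N$ the condition cannot be improved beyond its constant.

## V. Entanglement harvesting

### A. A sequence of kicks that harvests

Consider two UDW qubits (4) in their ground states, and put $\hat O_\nu=\sum_j\eta_je^{i\Omega t_j}\hat\phi_\nu(t_j)$. We first recall why the condition of [3, 4],

$$
|\langle\hat O_A\hat O_B\rangle|>\Delta(\hat O_A)\Delta(\hat O_B), \tag{18}
$$

implies entanglement for small $\lambda\neq0$ in any given coherent state [18].

The displacement multiplies each kick by a detector unitary $1+O(\lambda)$. Moving these unitaries to the left leaves a final local unitary and changes each $\hat\mu_j$ by $O(\lambda^2)$. We may therefore compute in the vacuum. The resulting matrix elements are smooth in $\lambda$. Up to $O(\lambda^3)$ they are

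$$
\rho_{eg,eg}=\lambda^2\Delta(\hat O_A)^2,\qquad\rho_{ge,ge}=\lambda^2\Delta(\hat O_B)^2,\qquad\rho_{ee,gg}=-\lambda^2\langle\hat O_A\hat O_B\rangle.
$$

Under (18), the partial transpose has a negative principal minor on $\{|eg\rangle,|ge\rangle\}$. The state is then entangled [19].

It suffices to verify (18) with arbitrary complex coefficients $c_j$ and times in $(-1,1)$. Indeed, take $\eta_j=|c_j|$ and move each $t_j$ by at most $\pi/\Omega$ so that $e^{i\Omega t_j}=c_j/|c_j|$. Both sides of (18) are continuous in the times, so the inequality survives for large $\Omega$.

Following the idea of [4], we now design $p$ to be small at positive frequencies. Choose positive integers $m$ and $M$, and set $\tau=1/(4nm)$ and $\delta=\tau/M$. With $T_m$ the Chebyshev polynomial, define

$$
f(x)=\frac{1-T_m(1-2x)}{2m^2x},\qquad d(\omega)=\frac{\sin(3\omega\tau/2)}{3M\sin(\omega\delta/2)}=\frac1{3M}\sum_{j=0}^{3M-1}e^{i\omega\delta\left(j-\frac{3M-1}2\right)},
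$$

$$
p(\omega)=\left[f(\sin\omega\tau)\,d(\omega)^{2m}\right]^n. \tag{19}
$$

The polynomial $f$ has degree $m-1$. Thus $p$ has the form (5), with times in $\delta\mathbb Z$ of modulus less than $n(m\tau+3m\tau)=1$. It describes fewer than $8nmM$ kicks.

We give both detectors this $p$ and the same spherically symmetric profile, normalized so that $\int F=1$. In the rest of this subsection, constants may also depend on an upper bound for $\int|F|$. In Appendix D we show that if

$$
\int_{mM}^\infty w\,d\omega\le e^{-4nm}, \tag{20}
$$

then

$$
\Delta(\hat O_\nu)^2\le Cm^{-(n-1)}. \tag{21}
$$

This reduction of the noise costs no correlation. The polynomial $f$ has only real zeros and $f(0)=1$, so $|f|\ge1$ on the imaginary axis. Also $d(iq_0)\ge1$, by the inequality of arithmetic and geometric means. Hence $|p(iq_0)|\ge1$ for real $q_0$.

Furthermore, $p$ is real on the real axis. By spherical symmetry, $\tilde F(\pm\mathbf k_q)$ is a real function of $\mathbf k_q\cdot\mathbf k_q=-q_0^2$. Equation (14) therefore gives

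$$
\langle\hat O_A\hat O_B\rangle=\int d\mu\,e^{-|q|L}\,|p(iq_0)|^2\tilde F(\mathbf k_q)^2\ \ge\ \int d\mu\,e^{-|q|L}\tilde F(\mathbf k_q)^2. \tag{22}
$$

The right-hand side decreases with $L$. It equals

$$
\langle\hat\phi_A(0)\hat\phi_B(0)\rangle=\kappa_n\iint\frac{F(\mathbf y)F(\mathbf y')\,d^ny\,d^ny'}{|L\mathbf e_1+\mathbf y'-\mathbf y|^{n-1}}=\frac{\kappa_n}{L^{n-1}}\left[1+O(1/L)\right].
$$

It is thus at least $\frac12\kappa_n\max(L,L_0)^{-(n-1)}$ for some constant $L_0$. Comparing with (21) proves the following.

**Lemma 4:** *Let $F$ be spherically symmetric with $\int F=1$. There is $c>0$, depending only on $n$ and an upper bound for $\int|F|$, such that if $m\ge1/c$ and (20) holds, then fewer than $8nmM$ kicks per detector suffice to harvest entanglement at any distance $4<L\le cm$.*

### B. Sharpness of the no-go theorem

Take a smooth, spherically symmetric probability density $F_0$ supported in the unit ball. It satisfies $|\tilde F_0(\mathbf k)|\le b_0/|\mathbf k|$ for some $b_0$. Put $r=4nm$ and define $F$ by $\tilde F(\mathbf k)=\tilde F_0(\mathbf k/r)^r$. This is again a smooth probability density supported in the unit ball.

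Fix $M=\lceil4enb_0\rceil$, so that $b_0r/(mM)\le1/e$. Then

$$
\int_{mM}^\infty w\,d\omega\le C\int_{mM}^\infty\omega^{n-2}\left(\frac{b_0r}\omega\right)^{2r}d\omega\le C(mM)^{n-1}e^{-8nm}.
$$

So (20) holds for all large $m$. Choosing $m=\lfloor N/(8nM)\rfloor$ in Lemma 4 gives the next result.

**Theorem 3:** *There is $c_n>0$ such that, for all sufficiently large $N$, some smooth nonnegative profile supported within radius $R$ has the following property. For every $L$ with $4R<L\le c_nNR$ and every coherent state, two identical ground-state UDW qubits with this profile become entangled after at most $N$ kicks each during $[-R,R]$, for a suitable gap and suitable positive kick strengths.*

Theorems 2 and 3 together show that the largest harvesting range of $N$ kicks is of order $NR$.

### C. Detectors with a fixed profile

The profile in Theorem 3 changes with $N$. For a physical detector the profile is usually given, and the range can then be much shorter.

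Let both detectors have the profile $F$, and let $Q:[0,\infty)\to[1,\infty)$ be concave, increasing and unbounded. We express the idea that $w$ decays like a power of $e^{-Q}$ through two conditions:

$$
\int_0^\infty w^{-b}e^{-\beta Q}\,d\omega<\infty\quad\text{for some }b,\beta>0, \tag{23}
$$

$$
\int_0^\infty w\,e^{\varepsilon Q}\,d\omega<\infty\quad\text{for some }\varepsilon>0. \tag{24}
$$

Condition (23) allows $w$ to have zeros. In Appendix E we show that it implies (11) with $S=Q(N)$ and with $K$ independent of $N$. Separability for $L\ge CQ(N)$ then follows from (17).

Conversely, assume (24), and let $F$ be spherically symmetric with $\int F=1$. For a small constant $\varepsilon'>0$ and large $N$, take

$$
m=\lfloor\varepsilon'Q(N)\rfloor,\qquad M=\lfloor N/(8nm)\rfloor.
$$

Concavity gives $Q(N)\le NQ(1)$, so $M\ge1$ if $\varepsilon'$ is small enough. Then $mM\ge N/(16n)$, and concavity gives $Q(mM)\ge Q(N)/(16n)$. By (24),

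$$
\int_{mM}^\infty w\,d\omega\le Ce^{-\varepsilon Q(N)/(16n)},
$$

with $C$ independent of $N$. If $\varepsilon'\le\varepsilon/(128n^2)$, this implies (20) for large $N$, and Lemma 4 applies. Any nonzero value of $\int F$ can be absorbed into $\lambda$, so we obtain the following.

**Theorem 4:** *Fix a profile $F$ for both detectors, in units $R=1$. There are constants $C,c>0$, depending on $n$, $F$ and $Q$ but not on $N$, such that:*

*(a) If (23) holds, the detectors are separable for $L\ge CQ(N)$, in the full generality of Theorem 2.*

*(b) If (24) holds and $F$ is spherically symmetric with $\int F\ne0$, then for all large $N$, UDW qubits with at most $N$ kicks each can harvest from every coherent state at every distance $4<L\le cQ(N)$.*

In Appendix F we verify both conditions for two families:

- A uniform ball (a *hard sphere*) has range of order $R\log N$.
- For each $0<\sigma<1$ there is a smooth profile with range of order $RN^\sigma$.

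We end with a physical consequence. For hard spheres, the smallest number of kicks that harvests at a large distance $L$ lies between $e^{cL/R}$ and $e^{CL/R}$. In particular, suppose that a continuous switching is approximated by a train of deltas, as in [9]. The train returns an exactly separable state until it has exponentially many terms, even if the continuous protocol does harvest.

## VI. Conclusions

We have extended the no-go theorem for one delta coupling to arbitrary finite trains. First, $N$ kicks cannot harvest entanglement from any coherent state beyond a distance of order $NR$, at any coupling strength. Second, UDW qubits attain this order. Third, for a fixed profile the range is governed by the ultraviolet decay of the form factor, and for hard spheres it is only logarithmic in $N$.

The linear law resembles the growth of the lattice entanglement sphere observed numerically in [14], with the number of kicks in the role of the spatial resolution.

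Our results concern the existence of harvested entanglement, not its amount. Unlike the single-kick theorems, they restrict the number of kicks on both detectors and require compact profiles. We have not optimized the constants, and we have used one length $R$ for both the size of a detector and the duration of its protocol. Separating these two scales, finding the sharp constants and treating massive fields remain open.

## Appendix A: Proof of Lemma 1

Normalize $\Delta(\hat O)=1$. We substitute $z=s^2/S$, which maps the real $s$ axis to the positive frequencies. Put

$$
h(s)=S^{-(n-1)/2}\|G(s^2/S)\|,\qquad v=\log^+h.
$$

The function $v$ is continuous and subharmonic. By (11),

$$
v(s)\le K\left(S+|s|^2/S\right). \tag{A1}
$$

Equation (7) becomes $\int_{\mathbb R}|x|^{2n-3}h(x)^2dx=1$. Since $v(x)\le|x|^{2n-3}h(x)^2+(n-\frac32)\log^+(1/|x|)$, we have $\int_{\mathbb R}v\,dx\le2n$.

On the circle $|s|=S$, (A1) gives $v\le2KS$. In the upper half-disc, the harmonic function $\frac2\pi\arg\frac{S+s}{S-s}$ equals $1$ on the arc and $0$ on the diameter. For $|s|\le S/2$ it is at most $2|s|/S$. The maximum principle, applied in each half-disc, therefore gives

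$$
v(s)\le4K|s|+(P_{|\operatorname{Im}s|}*v)(\operatorname{Re}s),\qquad|s|\le S/2. \tag{A2}
$$

If $|s|+1\le S/2$, we average (A2) over the unit disc centred at $s$. The convolution has integral at most $2n$ along each horizontal line. Hence $v(s)\le4K(|s|+1)+4n/\pi$.

Otherwise $S<2|s|+2$, and (A1) gives $v(s)\le K(2+2|s|+|s|^2)$.

In both cases $v(s)\le C(1+|s|^2)$. Since $|s|^2=S|z|$, this is (12). ∎

## Appendix B: Proof of Lemma 2

We first claim that a homogeneous polynomial $\Pi$ of degree $l$ in $n$ variables satisfies

$$
|\Pi(\mathbf k)|\le C^{l+1}|\mathbf k|^l\,\|\Pi\|,\qquad\mathbf k\in\mathbb C^n. \tag{B1}
$$

By homogeneity we may take $|\mathbf k|\le1$. The $L^2$ norm of $\Pi$ on the cube $[-1,1]^n$ is at most $C^{l+1}\|\Pi\|$, again by homogeneity. Expand $\Pi$ in products of orthonormal Legendre polynomials. There are at most $2^{l+n}$ terms. By Laplace's integral formula, the orthonormal Legendre polynomial of degree $j$ is at most $6^j$ in modulus on the unit disc. The Cauchy–Schwarz inequality now gives (B1).

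Next expand $\mathcal G=\sum_l\mathcal G_l$ in homogeneous polynomials of $(\omega,\mathbf k)$. The $l$-th Taylor coefficient of $G(z)$ is the function $\theta\mapsto\mathcal G_l(1,\theta)$. Cauchy's estimate on the circle $|z|=l/\ell$ bounds its norm by $G_0(e\ell)^l/l!$. For $l=0$ this bound is immediate.

On the cone we may replace $\omega^2$ by $\mathbf k\cdot\mathbf k$. This gives $\mathcal G_l=\Pi_0(\mathbf k)+\omega\,\Pi_1(\mathbf k)$, with $\Pi_0$ and $\Pi_1$ homogeneous of degrees $l$ and $l-1$. They have opposite parity and so are orthogonal on the sphere. Each therefore has norm at most $G_0(e\ell)^l/l!$.

Using (B1) and $|\omega|\le|\mathbf k|$, we find $|\mathcal G_l|\le CG_0(C\ell|\mathbf k|)^l/l!$ on the cone. Summing over $l$ proves the lemma. ∎

## Appendix C: Proof of Lemma 3

On $V_\nu$ the symmetrized vacuum covariance is positive definite. We bring the commutator to its normal form with respect to this inner product. This gives a basis of mutually uncorrelated canonical pairs $(\hat x_i,\hat p_i)$ and central elements $\hat y_l$. Writing $\hat b_i=(\hat x_i+i\hat p_i)/\sqrt2$, we can normalize them so that

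$$
\langle\hat b_i^\dagger\hat b_j\rangle=n_i\delta_{ij},\qquad\langle\hat b_i\hat b_j\rangle=\langle\hat b_i\hat y_l\rangle=0,\qquad\langle\hat y_l\hat y_{l'}\rangle=\delta_{ll'},
$$

with $n_i\ge0$. Every $\hat X\in V_\nu$ can be written as $\hat X=\hat Z+\hat Z^\dagger$, where

$$
\hat Z=\sum_i\xi_i\hat b_i+\tfrac12\sum_lu_l\hat y_l,\qquad\xi_i\in\mathbb C,\quad u_l\in\mathbb R.
$$

Its variance splits as $\langle\hat X^2\rangle=\gamma_\nu(\hat X)+e_\nu(\hat X)$, with

$$
\gamma_\nu(\hat X)=\sum_i|\xi_i|^2,\qquad e_\nu(\hat X)=2\sum_in_i|\xi_i|^2+\sum_lu_l^2\ \ge\ 2\Delta(\hat Z)^2.
$$

The form $\gamma_\nu$ is the covariance of a state on the Weyl algebra of $V_\nu$. It is the Gaussian state that is annihilated by all $\hat b_i$ and has all $\hat y_l=0$.

Since $V_A$ and $V_B$ commute, (16) gives

$$
|\langle\hat X_A\hat X_B\rangle|=2\left|\operatorname{Re}\left(\langle\hat Z_A\hat Z_B\rangle+\langle\hat Z_A\hat Z_B^\dagger\rangle\right)\right|\le2\Delta(\hat Z_A)\Delta(\hat Z_B)\le\sqrt{e_A(\hat X_A)\,e_B(\hat X_B)}.
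$$

The quadratic form $e_A(\hat X_A)+e_B(\hat X_B)+2\langle\hat X_A\hat X_B\rangle$ is therefore nonnegative. It is the covariance of a classical Gaussian random linear functional $\zeta=(\zeta_A,\zeta_B)$. We give $\zeta$ the same mean as the field has in the coherent state. The expectation of $e^{i\hat X_A}e^{i\hat X_B}$ in that state is then

$$
\mathbb E_\zeta\left[e^{i\zeta_A(\hat X_A)-\gamma_A(\hat X_A)/2}\;e^{i\zeta_B(\hat X_B)-\gamma_B(\hat X_B)/2}\right].
$$

For each $\zeta$, the bracket is the characteristic function of a product of two displaced Gaussian states.

Finally, diagonalizing the $\hat\mu_{\nu j}$ in (3) shows that $\hat U_\nu$ is a finite sum of detector operators times Weyl operators from $V_\nu$. Each product state of the field thus induces a product of local channels on the detectors. The state $\hat\rho_{AB}$ is an average of such product channels applied to a separable state, so it is separable. ∎

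## Appendix D: Noise of the sequence (19)

The identity $f(\sin^2\vartheta)=\sin^2(m\vartheta)/(m^2\sin^2\vartheta)$ gives

$$
0\le f(x)\le\min\left(1,\frac1{m^2x}\right),\qquad0\le x\le1.
$$

For $x=-\sinh^2y\in[-1,0]$ it gives $f(x)\le e^{2m|y|}\le6^m$.

We also have $|d|\le1$ on the real axis, and $|d(\omega)|\le\pi/(3\tau\omega)$ for $0<\omega\le\pi/\delta$. Finally, $w\le C\omega^{n-2}$, where $C$ depends on the bound for $\int|F|$. We split the integral (7) into four ranges.

1. For $0\le\omega\le\pi/(2\tau)$ we have $\sin\omega\tau\ge2\omega\tau/\pi$. Hence $|p|\le\min(1,2\pi n/(m\omega))^n$, and the contribution is at most $Cm^{-(n-1)}$.

2. For $\pi/(2\tau)\le\omega\le\pi/\tau$ we have $0\le f(\sin\omega\tau)\le1$ and $|d|\le2/3$. The contribution is at most $Cm^{n-1}(2/3)^{4nm}$.

3. For $\pi/\tau\le\omega\le\pi/\delta$ we have
$$|p|\le6^{nm}\left(\frac{\pi}{3\tau\omega}\right)^{2nm}=\left(\frac23\right)^{nm}\left(\frac\pi{\tau\omega}\right)^{2nm}.$$
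The contribution is at most $Cm^{n-1}(2/3)^{2nm}$.

4. For $\omega\ge\pi/\delta=4\pi nmM$ we use $|p|\le6^{nm}$ and (20). The contribution is at most $(36e^{-4})^{nm}\le(2/3)^{nm}$.

The last three contributions are exponentially small in $m$, which proves (21). ∎

## Appendix E: Proof that (23) implies (11) with $S=Q(N)$

For $\gamma>0$, let $\|p\|_\gamma^2=\int_0^\infty|p|^2e^{-\gamma\omega}d\omega$. The first two steps below are estimates of a standard type for exponential sums (see [20] for related inequalities). We include their proofs.

**Step 1: a pointwise bound.** Let $\mathcal E$ be the span of the functions $e^{i\omega t_j}$, and let $\{\psi_j\}$ be an orthonormal basis for $\|\cdot\|_\gamma$. Integration by parts gives

$$
2\operatorname{Re}(\psi_j,\psi_j')_\gamma=\gamma-|\psi_j(0)|^2.
$$

The operator $d/d\omega$ on $\mathcal E$ has imaginary eigenvalues, so its trace has zero real part. Hence $\sum_j|\psi_j(0)|^2\le N\gamma$, and $|p(0)|^2\le N\gamma\|p\|_\gamma^2$. Because $\mathcal E$ is translation invariant, it follows that

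$$
|p(\omega)|^2e^{-\gamma\omega}\le N\gamma\|p\|_\gamma^2,\qquad\omega\ge0. \tag{E1}
$$

**Step 2: continuation to complex frequencies.** The Laplace transform of $p$ is $r(s)=\sum_jc_j/(s-it_j)$. For $\operatorname{Re}s>\gamma/2$, Cauchy–Schwarz gives $|r(s)|\le\|p\|_\gamma/\sqrt{2\operatorname{Re}s-\gamma}$.

To the left of that line we use

$$
B(s)=\prod_j\frac{s-it_j}{s-\gamma-it_j},
$$

which has modulus one on $\operatorname{Re}s=\gamma/2$. The rational function $rB$ vanishes at infinity and has no poles with $\operatorname{Re}s\le\gamma/2$. By Plancherel's theorem its $L^2$ norm on that line is $\sqrt{2\pi}\,\|p\|_\gamma$. Cauchy's formula then gives $|r(s)B(s)|\le\|p\|_\gamma/\sqrt{\gamma-2\operatorname{Re}s}$ for $\operatorname{Re}s<\gamma/2$.

On the circle $|s|=2+\gamma$ we have $|1/B|\le(1+\gamma)^N\le e^{N\gamma}$. This circle crosses the line transversally, so the square-root singularities are integrable. Since $p(z)=\frac1{2\pi i}\oint r(s)e^{sz}ds$, we obtain

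$$
|p(z)|\le C\sqrt{2+\gamma}\;e^{N\gamma+(2+\gamma)|z|}\,\|p\|_\gamma. \tag{E2}
$$

**Step 3: comparison with the noise.** Put $\vartheta=b/(1+b)$ and $I=\int_0^\infty(e^{-\gamma\omega}/w)^b\,d\omega$. By (E1) and Hölder's inequality,

$$
\|p\|_\gamma^2\le\left(N\gamma\|p\|_\gamma^2\right)^{1-\vartheta}\int_0^\infty\left(|p|^2w\right)^\vartheta\left(\frac{e^{-\gamma\omega}}w\right)^\vartheta d\omega\le\left(N\gamma\|p\|_\gamma^2\,I\right)^{1-\vartheta}\Delta(\hat O)^{2\vartheta}.
$$

Therefore

$$
\|p\|_\gamma^2\le(N\gamma I)^{1/b}\,\Delta(\hat O)^2. \tag{E3}
$$

Now choose $\gamma=\beta Q(N)/(bN)$, which is at most $\beta Q(1)/b$. Since $Q$ is concave and increasing, $Q(\omega)\le Q(N)(1+\omega/N)$. This gives $e^{-b\gamma\omega}\le e^{\beta Q(N)}e^{-\beta Q(\omega)}$. By (23), $I\le Ce^{\beta Q(N)}$, where $C$ may now depend on $F$ and $Q$.

We also have $N\gamma=\beta Q(N)/b$ and $\|\Phi(z)\|\le Ce^{|z|}$. Combining these facts with (E2) and (E3) yields

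$$
\|G(z)\|\le e^{K(Q(N)+|z|)}\Delta(\hat O),
$$

with $K$ independent of $N$ and of the kick times. ∎

## Appendix F: Examples

Here $x\asymp y$ means that the ratio is bounded above and below by positive constants.

**Hard spheres.** Take $Q(\omega)=\log(e+\omega)$. Condition (24) with $\varepsilon=1$ holds for every profile, because $F$ is square integrable and $\tilde F$ is bounded.

For a uniform ball of radius $a\le1$ we have $w\propto J_{n/2}(a\omega)^2/\omega^2$. Near zero, $w\asymp\omega^{n-2}$. For $\omega\ge1$, the standard asymptotics of the Bessel function and its derivative give

$$
w(\omega)\ge c\,\omega^{-3}\min\left(1,\operatorname{dist}(\omega,\mathcal Z)\right)^2.
$$

Here $\mathcal Z$ is the uniformly separated set of positive zeros, and $c$ depends on $a$. With $b=1/(2n)$, the function $w^{-b}$ is therefore locally integrable, and $\int_j^{j+1}w^{-b}d\omega=O(j^{3b})$. Thus (23) holds with $\beta=3$.

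**Power-law ranges.** Let $F_{\rm ball}$ be the uniform probability density on the unit ball. Define a probability density $F_1$, supported in the unit ball, by

$$
\tilde F_1(\mathbf k)=4\int_{1/4}^{1/2}\tilde F_{\rm ball}(a\mathbf k)^2\,da.
$$

Its transform lies strictly between $0$ and $1$ for $\mathbf k\ne0$. Near zero, $1-\tilde F_1\asymp|\mathbf k|^2$. At infinity, $\tilde F_1\asymp|\mathbf k|^{-n-1}$. Hence $-\log\tilde F_1\asymp\log(1+|\mathbf k|^2)$.

Given $0<\sigma<1$, choose $r_j\propto j^{-1/\sigma}$ with $\sum_jr_j=1$, and set $\tilde F(\mathbf k)=\prod_j\tilde F_1(r_j\mathbf k)$. Then $F$ is a spherically symmetric probability density supported in the unit ball. For $|\mathbf k|\ge1$,

$$
-\log\tilde F(\mathbf k)\asymp\sum_j\log\left(1+r_j^2|\mathbf k|^2\right)\asymp|\mathbf k|^\sigma.
$$

So $F$ is smooth. With $Q(\omega)=(1+\omega)^\sigma$, condition (23) holds for $b=1/(2n)$ and large $\beta$, and condition (24) holds for small $\varepsilon$.
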